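\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Maxwell resolvent estimates by squaring the symbol]{A short proof of the resolvent estimates for Maxwell's equations in partially anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schippa's theorem comparing the $L^p$-$L^q$-resolvent norms of the Maxwell operator and the Half-Laplacian, in the plane and in partially anisotropic media in three dimensions. We square the symbol instead of diagonalizing it. On divergence-free fields the square is a scalar plus a multiple of one projection, whose entries are products of Riesz transforms. The upper bound, the lower bound, and the estimate with charges all follow from this identity. No determinants, inverse matrices of eigenvectors, or extremizing examples are needed.
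\end{abstract}

\maketitle

\section{Introduction and Main Results}

Electromagnetic waves in a homogeneous medium are governed by Maxwell's equations and the material laws
\begin{equation*}
\partial_t \mathcal{D} = \nabla \times \mathcal{H} + \mathcal{J}_e, \quad
\partial_t \mathcal{B} = - \nabla \times \mathcal{E} + \mathcal{J}_m, \qquad
\mathcal{D} = \varepsilon \mathcal{E}, \quad \mathcal{B} = \mu \mathcal{H}.
\end{equation*}
Here the permittivity $\varepsilon$ is a real symmetric positive definite matrix, and the permeability $\mu$ is a positive number. If $(\mathcal{D},\mathcal{B}) = e^{i\omega t} U(x)$ and $(\mathcal{J}_e,\mathcal{J}_m) = e^{i \omega t} J(x)$ with $J=(J_e,J_m)$, the system reads
\begin{equation}
\label{eq:Maxwell}
P(\omega,D) U = J, \qquad P(\omega,D) = i\big(\omega + M(D)\big), \qquad D = -i\nabla,
\end{equation}
where
\begin{equation}
\label{eq:Symbol3d}
M(\xi)(u,v) = \big( -\mu^{-1} \xi \times v, \; \xi \times \varepsilon^{-1} u \big), \qquad (u,v) \in \C^3 \times \C^3.
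\end{equation}
In dimension $d=2$ we have $\varepsilon \in \R^{2\times 2}$, the magnetic quantities are scalar, and with $\xi^\perp = (-\xi_2,\xi_1)$ the symbol is
\begin{equation}
\label{eq:Symbol2d}
M(\xi)(u,v) = \big( \mu^{-1} v \, \xi^\perp, \; \xi^\perp \cdot \varepsilon^{-1} u \big), \qquad (u,v) \in \C^2 \times \C.
\end{equation}
The charges are $\rho_e = \nabla \cdot J_e$ and $\rho_m = \nabla \cdot J_m$, with $\rho_m = 0$ if $d=2$. We write $L^p_0$ for the space of currents $J \in L^p(\R^d)$ with $\rho_e = \rho_m = 0$. For $\omega \in \C \setminus \R$ the operator $P(\omega,D)$ is invertible on tempered distributions. Its inverse will be compared with resolvents of the Half-Laplacian, whose size we measure by
\begin{equation*}
N_{p,q}(\omega) = \| ((-\Delta)^{\frac12} - \omega)^{-1} \|_{L^p \to L^q} + \| ((-\Delta)^{\frac12} + \omega)^{-1} \|_{L^p \to L^q} \in (0,\infty].
\end{equation*}

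\medskip

Kwon--Lee \cite{KwonLee} determined the order of $N_{p,q}(\omega)$ for a large set of exponents. Cossetti--Mandel \cite{CossettiMandel} obtained $L^p$-$L^q$-estimates in isotropic media, where applying the Maxwell operator twice leads to Helmholtz systems. Mandel--Schippa \cite{MandelSchippa} treated fully anisotropic media by inverting a second order system with Cramer's rule. In between lies the \emph{partially anisotropic case}, in which $\varepsilon$ has at most two distinct eigenvalues. For $d=2$ this is no restriction. The following is the main theorem of Schippa \cite[Theorem~1.1]{Schippa}, in a slightly stronger form.

\begin{theorem}
\label{thm:Main}
Let $d \in \{2,3\}$, $\mu>0$, and let $\varepsilon \in \R^{d \times d}$ be symmetric and positive definite with at most two distinct eigenvalues. Let $\omega \in \C \setminus \R$ and $1 \leq p,q \leq \infty$. The following holds with constants depending only on $p,q,\varepsilon,\mu$.
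\begin{enumerate}
\item[(i)] If $1<p<\infty$, then
\begin{equation}
\label{eq:Equivalence}
\| P(\omega,D)^{-1} \|_{L^p_0 \to L^q_0} \sim N_{p,q}(\omega).
\end{equation}
\item[(ii)] If $1<p,q<\infty$, then these quantities are finite if and only if $0 \leq \frac1p - \frac1q \leq \frac1d$.
\item[(iii)] If $1<q<\infty$, then every $J \in L^p$ satisfies
\begin{equation}
\label{eq:Charges}
\begin{split}
\| P(\omega,D)^{-1} J \|_{L^q} &\lesssim N_{p,q}(\omega) \| J \|_{L^p} \\
&\quad + |\omega|^{-1} \big( \| (-\Delta)^{-\frac12} \rho_e \|_{L^q} + \| (-\Delta)^{-\frac12} \rho_m \|_{L^q} \big).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

As usual, $(-\Delta)^{-\frac12} \nabla \cdot$ is the Fourier multiplier with symbol $i\xi^t/|\xi|$, which is defined on $L^p$ for $1 \leq p < \infty$. The statement differs from the one in \cite{Schippa} in two respects. For $q \in \{1,\infty\}$ only the upper bound in \eqref{eq:Equivalence} is asserted there. Also, the factor $|\omega|^{-1}$ in \eqref{eq:Charges} is absorbed there into the implicit constant. Remark~\ref{rem:Factor} shows that this dependence on $\omega$ cannot be avoided.

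\medskip

The proof in \cite{Schippa} diagonalizes $M(\xi)$; see \cite{SchippaStrichartz} for the same method with variable coefficients. For $d=3$ one lists six eigenvectors and computes the determinant and the inverse of the matrix they form. This matrix degenerates along an axis, so it is renormalized, and its entries are then checked to be multipliers. The lower bound for $d=3$ is reduced to the Knapp and radial examples of \cite{KwonLee}, which requires these examples to attain the scalar norm up to a constant. That is a delicate property. For the Laplacian, He--Sikora \cite[Theorems~B and~D]{HeSikora} showed that the $L^p$-$L^p$-resolvent norm is not $O(\operatorname{dist}(z,[0,\infty))^{-1})$ for any $p \neq 2$, although this bound holds on radial functions for $p$ close to $2$.

We replace these steps by one identity. For $d=3$ write $(\mu\varepsilon)^{-1} = b + (a-b) \, e \otimes e$ with $|e|=1$. Expanding a double cross product shows that, on divergence-free fields,
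\begin{equation*}
M(\xi)^2 = b |\xi|^2 + (a-b) |\xi \times e|^2 \, Q_1(\xi),
\end{equation*}
where $Q_1$ is a projection made of Riesz transforms. Thus $M^2$ is scalar on the range and on the kernel of $Q_1$, and on each we can argue as in an isotropic medium. The identity also shows that each scalar resolvent factors through $P(\omega,D)^{-1}$. So the lower bound requires no information on the size of $N_{p,q}(\omega)$ or on its extremizers.

The underlying splitting into ordinary and extraordinary waves is classical in the optics of uniaxial crystals; see Clemmow \cite{Clemmow}, and Chen \cite{Chen} for a coordinate-free treatment and the Green's function. The projection $Q_1$ plays the role that the Leray projection has for the Lam\'e operator in Barcel\'o \emph{et al.} \cite{BFPRV} and Kwon--Lee--Seo \cite{KwonLeeSeo}. From \cite{Schippa} we keep the use of Riesz transforms in two of the three variables, the separation of the charges, and the idea of building test currents from Riesz transforms of a scalar function. We also keep the device, credited there to a referee, of letting the Riesz transforms act on whichever of $L^p$ and $L^q$ is reflexive.

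\medskip

\textit{Outline of the paper.} In Section~\ref{subsection:Square} we compute $M^2$ and deduce a formula for the resolvent. In Section~\ref{subsection:Proof} we prove Theorem~\ref{thm:Main} in both dimensions at once.

\section{Reduction to the Half-Laplacian}

Throughout, $\omega \in \C \setminus \R$, the dot product is bilinear, and identities between symbols hold for almost all $\xi$. The $L^p \to L^q$-norm of a scalar multiplier is the supremum over $L^2 \cap L^p$.

We call a bounded function $m$ \emph{admissible} if $m(D)$ is bounded on $L^r$ for every $1<r<\infty$. A vector or matrix is admissible if its entries are. Sums and products of admissible symbols are admissible. Apart from Sobolev's embedding, our only analytic tool is the following (cf. \cite[Theorem~6.2.7]{Grafakos}).

\begin{theorem}[Mikhlin]
\label{thm:Mikhlin}
If $m \in C^\infty(\R^n \setminus 0)$ and $|\partial^\alpha m(\xi)| \lesssim_\alpha |\xi|^{-|\alpha|}$ for all $\alpha$, then $m$ is admissible. This applies in particular to every $m \in C^\infty(\R^n \setminus 0)$ that is homogeneous of degree zero.
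\end{theorem}

\subsection{The square of the symbol}
\label{subsection:Square}
Let $K = (\mu \varepsilon)^{-1}$. Let $V_\xi$ be the space of pairs $(u,v)$ with $\xi \cdot u = 0$ and, if $d=3$, also $\xi \cdot v = 0$. It contains the range of $M(\xi)$. We define norms $\lambda_j(\xi)$ on $\R^d$ and projections $Q_j(\xi)$ for $1 \leq j \leq d-1$.

For $d=2$ we put $\lambda_1^2 = \xi^\perp \cdot K \xi^\perp$ and $Q_1 = 1$.

For $d=3$ the hypothesis on $\varepsilon$ means that $Ku = bu + (a-b)(e \cdot u) e$ for some $a,b>0$ and some unit vector $e \in \R^3$. We put
\begin{gather*}
\eta = \xi \times e, \qquad t = \frac{\eta}{|\eta|}, \qquad s = \frac{\xi}{|\xi|} \times t, \\
\lambda_1^2 = b|\xi|^2 + (a-b) |\eta|^2 = b (\xi \cdot e)^2 + a |\eta|^2, \qquad \lambda_2^2 = b |\xi|^2, \\
Q_1(u,v) = \big( (s \cdot u) s, \, (t \cdot v) t \big), \qquad Q_2 = 1 - Q_1.
\end{gather*}
Since $s$ and $t$ are unit vectors orthogonal to $\xi$, the $Q_j$ are complementary projections that preserve $V_\xi$. In rotated coordinates with $e=(1,0,0)$ we have $t = (0,\xi_3,-\xi_2)/(\xi_2^2+\xi_3^2)^{1/2}$. This is admissible by Theorem~\ref{thm:Mikhlin} for $n=2$ and Fubini's theorem. Hence $s$ and the $Q_j$ are admissible too.

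\begin{lemma}
\label{lem:Square}
On $V_\xi$ we have $M^2 = \sum_j \lambda_j^2 Q_j$.
\end{lemma}

\begin{proof}
Let $(u,v) \in V_\xi$. If $d=2$, then $u$ is a multiple of $\xi^\perp$, and \eqref{eq:Symbol2d} gives
\begin{equation*}
M^2(u,v) = \big( (\xi^\perp \cdot K u) \xi^\perp, \, (\xi^\perp \cdot K \xi^\perp) v \big) = \lambda_1^2 (u,v).
\end{equation*}
If $d=3$, we use \eqref{eq:Symbol3d}, the rule $-\xi \times (\xi \times y) = |\xi|^2 y$ for $\xi \cdot y = 0$, and $e \cdot (\xi \times v) = -\eta \cdot v$:
\begin{align*}
M^2(u,v) &= \big( -\xi \times (\xi \times Ku), \, -\xi \times K(\xi \times v) \big) \\
&= b|\xi|^2 (u,v) + (a-b) \big( -(e \cdot u) \, \xi \times \eta, \, (\eta \cdot v) \eta \big).
\end{align*}
Now $|\xi| |\eta| s = \xi \times \eta = (\xi \cdot e) \xi - |\xi|^2 e$. Taking the dot product with $u$ gives $e \cdot u = -|\eta| (s \cdot u)/|\xi|$. So the last pair in the display equals $|\eta|^2 Q_1(u,v)$, and $M^2 = \lambda_2^2 + (\lambda_1^2 - \lambda_2^2) Q_1$ on $V_\xi$.
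\end{proof}

We return to first order through the observation that, for $\lambda>0$,
\begin{equation}
\label{eq:FirstOrder}
M^2 z = \lambda^2 z \quad \Longrightarrow \quad (\omega + M) \Big( 1 \pm \frac{M}{\lambda} \Big) z = (\omega \pm \lambda) \Big( 1 \pm \frac{M}{\lambda} \Big) z.
\end{equation}
The charges are carried by the gradient part of the Helmholtz decomposition,
\begin{equation*}
G(\xi)(u,v) = \Big( \frac{\xi \cdot u}{\xi \cdot \varepsilon \xi} \, \varepsilon \xi, \; \frac{\xi \cdot v}{|\xi|^2} \, \xi \Big),
\end{equation*}
where the second component is replaced by $0$ if $d=2$. By inspection, $MG=0$ and $1-G$ takes values in $V_\xi$.

\begin{proposition}
\label{prop:Resolvent}
The matrices $G$ and $A_j^\pm = \frac12 (1 \pm M/\lambda_j) Q_j (1-G)$ are admissible and independent of $\omega$, and
\begin{equation}
\label{eq:Resolvent}
(\omega + M)^{-1} = \frac{G}{\omega} + \sum_{j,\pm} \frac{A_j^\pm}{\omega \pm \lambda_j}.
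\end{equation}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:Mikhlin} applies to $G$ and $M/\lambda_j$, which proves admissibility. By Lemma~\ref{lem:Square}, $M^2 = \lambda_j^2$ on the range of $Q_j(1-G)$. Hence, by \eqref{eq:FirstOrder} and $MG=0$, applying $\omega+M$ to the right-hand side of \eqref{eq:Resolvent} gives $G + \sum_{j,\pm} A_j^\pm = G + \sum_j Q_j(1-G) = 1$.
\end{proof}

The right-hand side of \eqref{eq:Resolvent} is bounded in $\xi$. By continuity, $(\omega+M(\xi))^{-1}$ exists and is bounded on all of $\R^d$. Its derivatives are bounded as well, because $M$ is linear in $\xi$. So $P(\omega,D)$ has a continuous inverse on $\mathcal{S}'$, and $iP(\omega,D)^{-1}$ has the symbol \eqref{eq:Resolvent}. Taking divergences in \eqref{eq:Maxwell} shows that $U$ is divergence-free whenever $J$ is.

\subsection{Proof of Theorem \ref{thm:Main}}
\label{subsection:Proof}
Abbreviate $P = P(\omega,D)$ and $N = N_{p,q}(\omega)$. We have $\lambda_j(\xi) = |S_j \xi|$ with $S_j$ symmetric and positive definite. The substitution $f \mapsto f \circ S_j^{-1}$ conjugates $(-\Delta)^{\frac12}$ to $\lambda_j(D)$, so
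\begin{equation}
\label{eq:Scaling}
\sum_\pm \| (\omega \pm \lambda_j(D))^{-1} \|_{L^p \to L^q} = (\det S_j)^{\frac1q - \frac1p} N.
\end{equation}

\medskip

\emph{Lower bound in} (i). Let $w = (0,0,1)$ for $d=2$ and $w = (0,t)$ for $d=3$. Then $w \in V_\xi$ and $Q_1 w = w$, so $M^2 w = \lambda_1^2 w$ by Lemma~\ref{lem:Square}. The vectors $w^\pm = (1 \pm M/\lambda_1) w$ are admissible and lie in $V_\xi$. Moreover $w \cdot w^\pm = 1$, since $w$ is a unit vector of the form $(0,v)$ and $Mw$ is of the form $(u,0)$.

Fix a sign and a scalar function $f \in L^2 \cap L^p$. For each component $w_k$ of $w$, define the current $J^k = (w_k w^\pm)(D) f$. Then $J^k \in L^p_0$ and $\| J^k \|_{L^p} \lesssim \| f \|_{L^p}$. By \eqref{eq:FirstOrder} we have $iP^{-1} J^k = (\omega \pm \lambda_1(D))^{-1} J^k$, and $w \cdot w^\pm = 1$ means that $\sum_k (J^k)_k = f$. Therefore
\begin{equation*}
(\omega \pm \lambda_1(D))^{-1} f = i \sum_k (P^{-1} J^k)_k.
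\end{equation*}
Taking $L^q$-norms and using \eqref{eq:Scaling}, we obtain $N \lesssim \| P^{-1} \|_{L^p_0 \to L^q_0}$.

\medskip

\emph{Upper bounds in} (i) \emph{and} (iii). We may assume $N<\infty$. Then $p \leq q$ by H\"ormander's argument \cite{Hormander}: testing on the sum of $n$ widely separated translates of a bump function gives $n^{1/q} \leq C n^{1/p}$ with $C$ independent of $n$. In particular, $p<\infty$ also in (iii).

First let $J \in L^2 \cap L^p$. In \eqref{eq:Resolvent}, the operator $A_j^\pm(D)$ commutes with the scalar operator $(\omega \pm \lambda_j(D))^{-1}$. We let $A_j^\pm(D)$ act first if $1<p<\infty$, and last otherwise, in which case $1<q<\infty$. By \eqref{eq:Scaling},
\begin{equation}
\label{eq:Upper}
\| iP^{-1} J - \omega^{-1} G(D) J \|_{L^q} \lesssim N \| J \|_{L^p}.
\end{equation}
With $\sigma_e = (-\Delta)^{-\frac12} \rho_e$ and $\sigma_m = (-\Delta)^{-\frac12} \rho_m$, the definition of $G$ reads
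\begin{equation}
\label{eq:Gradient}
G(D) J = \big( g_e(D) \sigma_e, \, g_m(D) \sigma_m \big), \qquad g_e = -\frac{i |\xi| \, \varepsilon \xi}{\xi \cdot \varepsilon \xi}, \quad g_m = -\frac{i \xi}{|\xi|},
\end{equation}
again with second component $0$ if $d=2$. Both $g_e$ and $g_m$ are admissible by Theorem~\ref{thm:Mikhlin}, so \eqref{eq:Upper} and \eqref{eq:Gradient} imply \eqref{eq:Charges} when $1<q<\infty$.

It remains to drop the assumption $J \in L^2$. If $1<p<\infty$, then \eqref{eq:Upper} and \eqref{eq:Gradient} extend to all $J \in L^p$ by density, because $P^{-1}$ is continuous on $\mathcal{S}'$ and the other multipliers are bounded on $L^p$. This gives (iii) as before. For $J \in L^p_0$, the functions $\sigma_e,\sigma_m \in L^p$ have Fourier support in $\{0\}$ and hence vanish. Then $G(D)J=0$, and \eqref{eq:Upper} is the upper bound in (i).

If $p=1$, we apply \eqref{eq:Charges} to $J * \varphi_\delta \in L^1 \cap L^2$, where $\varphi_\delta$ is a standard mollifier. Mollification does not increase the right-hand side, and $P^{-1}(J * \varphi_\delta) \to P^{-1} J$ in $\mathcal{S}'$ as $\delta \to 0$. The bound passes to the limit by duality with $L^{q'}$.

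\medskip

\emph{Proof of} (ii). For fixed $\omega$, the symbols $(1+|\xi|^2)^{\frac12}/(|\xi| \pm \omega)$ and their reciprocals satisfy the hypothesis of Theorem~\ref{thm:Mikhlin}. So $N<\infty$ if and only if $(1-\Delta)^{-\frac12}$ is bounded from $L^p$ to $L^q$, that is, $W^{1,p}(\R^d) \hookrightarrow L^q(\R^d)$. For $1<p,q<\infty$ this is Sobolev's embedding, which holds exactly when $0 \leq \frac1p - \frac1q \leq \frac1d$ (cf. \cite[Chapter~V]{Stein}). In view of (i), this proves (ii). \qed

\begin{remark}
\label{rem:Factor}
Let $p<q<\infty$ and $N_{p,q}(\omega)<\infty$, and suppose that \eqref{eq:Charges} holds with a number $c(\omega)$ in place of $|\omega|^{-1}$. For $J = (\varepsilon \nabla \phi,0)$ with $0 \neq \phi \in C_c^\infty$ we have $P^{-1}J = J/(i\omega)$ and $\| \sigma_e \|_{L^q} \lesssim \| J \|_{L^q}$. Replacing $\phi$ by $\phi(R\,\cdot)$ and letting $R \to \infty$ makes $\| J \|_{L^p}/\| J \|_{L^q}$ tend to zero. Hence $c(\omega) \gtrsim |\omega|^{-1}$. For $1<p=q<\infty$ the charges can be omitted from \eqref{eq:Charges} altogether, since $N_{p,p}(\omega) \geq \sup_\xi \big| |\xi| - \omega \big|^{-1} \geq |\omega|^{-1}$.
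\end{remark}

\end{document}
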